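\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sabs}[1]{\lvert {#1} \rvert}
\newcommand{\snorm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\bB}{{\mathbb{B}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}


\title{A short proof of the normal form for proper maps of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lebl proved that automorphisms bring any rational proper map of balls to a
form, unique up to unitaries, in which the origin is fixed and the denominator
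has no linear terms and a diagonal quadratic part.  The heart of the matter is
that a certain exhaustion function has only one critical point.  We show, by the
Schwarz lemma and the arithmetic--geometric mean inequality, that every critical
point of this function is a strict global minimum.  The normal form follows
without the Hopf lemma, Hessian computations, or a mountain pass argument.  We
also recover the plurisubharmonicity and convexity properties of the exhaustion
function.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Write $\bB_n$ for the open unit ball of $\C^n$.  For $n \geq 2$,
Alexander~\cite{Alexander} showed that the only proper holomorphic self-maps of
$\bB_n$ are its automorphisms.  Proper maps $\bB_n \to \bB_N$ with $N > n$ are
far more plentiful, but Forstneri\v{c}~\cite{Forstneric} proved that, for
$n \geq 2$, those that are smooth up to the boundary are rational.  One would
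like to classify the rational ones up to \emph{spherical equivalence}, which
identifies $f$ with $\tau \circ f \circ \psi$ for all $\psi \in \Aut(\bB_n)$
and $\tau \in \Aut(\bB_N)$.  The book of D'Angelo~\cite{DAngelo:spheresbook}
surveys the subject.

Throughout, $n \geq 1$, and a rational map $f = \frac{p}{g}$ is written in lowest
terms, meaning that $g,p_1,\ldots,p_N$ have no nonconstant common factor.  Its
degree is $d = \max(\deg p,\deg g)$.  A subscript on $g$ or $G$ denotes the
homogeneous part of that degree.  The following theorem of Lebl reduces the
classification to one under the unitary groups.

\begin{thm}[{\cite[Theorem 1.1]{Lebl:exhaustion}}] \label{thm:normal}
Every rational proper map $f \colon \bB_n \to \bB_N$ of degree $d$ is spherically
equivalent to a map $F = \frac{P}{G}$ with $P(0)=0$, $\deg G \leq d-1$, and
\begin{equation} \label{eq:normal}
G(z) = 1 + \sum_{k=1}^n \sigma_k z_k^2 + G_3(z) + \cdots + G_{d-1}(z),
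\qquad
0 \leq \sigma_1 \leq \cdots \leq \sigma_n \leq \frac{d-1}{2} .
\end{equation}
If $F$ and $\Phi$ are spherically equivalent and both have this form, then they
have the same $\sigma_1,\ldots,\sigma_n$, and $\Phi = U \circ F \circ V$ for
unitaries $U$ and $V$ with $G_2 \circ V = G_2$.
\end{thm}

To locate the point that should become the origin, Lebl scales $p$ and $g$ so that
$\sabs{g(0)}^2-\snorm{p(0)}^2=1$ and considers the positive function
\begin{equation} \label{eq:Lambda}
\Lambda_f(z) = \frac{\sabs{g(z)}^2-\snorm{p(z)}^2}{(1-\snorm{z}^2)^d},
\qquad z \in \bB_n .
\end{equation}
A related expression occurs in the work of D'Angelo and Xiao~\cite{DX}.

\begin{thm}[{\cite[Theorem 1.2]{Lebl:exhaustion}}] \label{thm:Lambda}
For a rational proper map $f \colon \bB_n \to \bB_N$ of degree $d>1$, the
following hold.
\begin{enumerate}[(i)]
\item $\Lambda_{\tau \circ f} = \Lambda_f$ for every $\tau \in \Aut(\bB_N)$.
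\item For every $\psi \in \Aut(\bB_n)$, the function $\Lambda_f \circ \psi$ is a
positive constant multiple of $\Lambda_{f \circ \psi}$.
\item $\Lambda_f$ tends to $+\infty$ at $\partial \bB_n$, is strongly
plurisubharmonic on $\bB_n$, and is strongly convex near $\partial \bB_n$.
\item $\Lambda_f$ has exactly one critical point, and it attains its minimum there.
\end{enumerate}
\end{thm}

Here ``strongly'' means that the eigenvalues of the complex, respectively real,
Hessian have a uniform positive lower bound on the set in question.

The proof in \cite{Lebl:exhaustion} passes from local to global information.  The
Hopf lemma gives the growth of $\Lambda_f$ at the boundary.  Strict
plurisubharmonicity and an estimate for a Hessian determinant show that each
critical point is a strict local minimum.  The mountain pass theorem, or Morse
theory, then excludes a second critical point.  A further computation, with the
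derivatives of the automorphisms, connects critical points to the linear terms of
the denominator.  The normal form has since been applied to groups associated
with ball maps~\cite{GL} and to maps of degree three~\cite{Degree3}.  Both papers
quote it from \cite{Lebl:exhaustion}, and we know of no other proof.

We keep Lebl's function and his plan of moving its minimum to the origin, but
replace the steps above by one global estimate.  If $f(0)=0$ and the origin is a
critical point of $\Lambda_f$, then
\begin{equation} \label{eq:main}
\Lambda_f(z) \geq \frac{\sabs{g(z)}^2}{(1-\snorm{z}^2)^{d-1}} > 1 = \Lambda_f(0)
\qquad \text{for } 0 < \snorm{z} < 1 .
\end{equation}
The first inequality is the Schwarz lemma, which \cite{Lebl:exhaustion} uses only
to bound $f'(0)$.  The second is the arithmetic--geometric mean inequality,
applied to the linear factors of $g$ along a line.  Thus every critical point is a
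strict global minimum, and there cannot be two.  Centering an object by
minimizing a function whose critical points are all global minima is a familiar
device, used by Kempf and Ness~\cite{KN} and by Douady and Earle~\cite{DE}, but we
need no results of that kind.  Our only input beyond textbook material is the
theorem of Cima and Suffridge on the absence of boundary poles, on which the
original proof also relies.

\section{Preliminaries on balls and polynomials} \label{section:prelim}

We use three known facts.

\begin{enumerate}[(A)]
\item \emph{Automorphisms} \cite[Section 2.2]{Rudin}.
The group $\Aut(\bB_n)$ is transitive, and the automorphisms fixing the origin
are the unitaries.  Each $\psi \in \Aut(\bB_n)$ is induced by an invertible linear
map $A$ of $\C^{1+n}$ that preserves
$Q(Z) = \sabs{Z_0}^2-\sabs{Z_1}^2-\cdots-\sabs{Z_n}^2$, in the sense that $A(1,z)$
is a multiple of $(1,\psi(z))$.  We write $Q$ for this form in every dimension.

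\item \emph{The Schwarz lemma} \cite[Section 8.1]{Rudin}.
A holomorphic map $f \colon \bB_n \to \bB_N$ with $f(0)=0$ satisfies
$\snorm{f(z)} \leq \snorm{z}$.

\item \emph{The Cima--Suffridge theorem} \cite{CS}.
If $\frac{p}{g} \colon \bB_n \to \bB_N$ is a rational proper map in lowest terms,
then $g$ has no zeros on $\overline{\bB_n}$.  (The theorem concerns $n \geq 2$.
For $n=1$, a zero of $g$ would be a pole of a component of the map, which is
impossible as the map is bounded on the disc.)  By properness,
$\snorm{p} = \sabs{g}$ on $\partial \bB_n$.
\end{enumerate}

The next lemma supplies the second inequality in \eqref{eq:main}.  Growth estimates
for polynomials with no zeros in the disc and no linear term are a classical topic,
see \cite{Qazi} and its references, and we claim novelty only for the application.
The bound on $g_2$ and its one-line proof are from
\cite[Proposition 3.5]{Lebl:exhaustion}.

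\begin{lemma} \label{lemma:poly}
Let $m \geq 1$, and let $g$ be a polynomial on $\C^n$ of degree at most $m$ with
$g(0)=1$, no linear terms, and no zeros on $\overline{\bB_n}$.  Then
\[
\sabs{g(z)}^2 > (1-\snorm{z}^2)^m \qquad \text{for } 0 < \snorm{z} < 1,
\]
and $\sabs{g_2(\zeta)} < \frac{m}{2}$ for every unit vector $\zeta$.
\end{lemma}

\begin{proof}
Fix a unit vector $\zeta$ and factor $g(t\zeta) = \prod_{j=1}^m (1-a_j t)$, allowing
some $a_j$ to be zero.  The hypotheses give $\sabs{a_j}<1$ and $\sum a_j = 0$.  Put
$b_j = \Re a_j$.  For $0<t<1$, the weighted arithmetic--geometric mean inequality
gives
\begin{equation} \label{eq:amgm}
\sabs{1-a_j t} \geq 1-b_j t
= \frac{1+b_j}{2}(1-t) + \frac{1-b_j}{2}(1+t)
> (1-t)^{\frac{1+b_j}{2}} (1+t)^{\frac{1-b_j}{2}} .
\end{equation}
Multiply over $j$.  As $\sum b_j = 0$, we get $\sabs{g(t\zeta)} > (1-t^2)^{m/2}$.
Finally, $2g_2(\zeta) = (\sum a_j)^2 - \sum a_j^2 = -\sum a_j^2$ has modulus less
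than $m$.
\end{proof}

\section{The exhaustion function} \label{section:Lambda}

In this section, $f = \frac{p}{g} \colon \bB_n \to \bB_N$ is a rational proper map
of degree $d$.  The transformation law for $\Lambda_f$ is easiest to see in
homogeneous coordinates, the point of view of \cite{Lebl:normal}.

\begin{lemma} \label{lemma:invariance}
If $\psi \in \Aut(\bB_n)$ and $\tau \in \Aut(\bB_N)$, then
$F = \tau \circ f \circ \psi$ has degree $d$, and
\[
\Lambda_f \circ \psi = \Lambda_f\bigl(\psi(0)\bigr) \, \Lambda_F .
\]
\end{lemma}

\begin{proof}
Let $H \colon \C^{1+n} \to \C^{1+N}$ be the homogeneous polynomial map of degree
$d$ with $H(1,z) = (g(z),p(z))$.  Its components have no common factor, and
$\Lambda_f(z) = Q(H(Z))/Q(Z)^d$ for every nonzero multiple $Z$ of $(1,z)$.  Let
$A$ and $B$ induce $\psi$ and $\tau$ as in (A).  Since they are invertible, the
components of $\widetilde{H} = B \circ H \circ A$ are again homogeneous of degree
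$d$ with no common factor.  So $\widetilde{H}(1,z)$ represents $F$ in lowest
terms, and $F$ has degree $d$.  Since $A$ and $B$ preserve $Q$,
\[
\frac{Q\bigl(H(AZ)\bigr)}{Q(AZ)^d} = \frac{Q\bigl(\widetilde{H}(Z)\bigr)}{Q(Z)^d} .
\]
At $Z=(1,z)$, the left side is $\Lambda_f(\psi(z))$ and the right side is a
constant multiple of $\Lambda_F(z)$.  The constant is determined by
$\Lambda_F(0)=1$.
\end{proof}

When $f(0)=0$ we always take $g(0)=1$, which agrees with the scaling in
\eqref{eq:Lambda}.  The degree bound in the next lemma is due to
D'Angelo~\cite{DAngelo:book}.

\begin{lemma} \label{lemma:origin}
Suppose $f(0)=0$.  Then $\deg g \leq d-1$ and
\begin{equation} \label{eq:schwarz}
\Lambda_f(z) \geq \frac{\sabs{g(z)}^2}{(1-\snorm{z}^2)^{d-1}}
\qquad \text{on } \bB_n .
\end{equation}
The origin is a critical point of $\Lambda_f$ if and only if $g$ has no linear terms.
\end{lemma}

\begin{proof}
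For a unit vector $\zeta$, compare the coefficients of $e^{id\theta}$ in
$\sabs{g(e^{i\theta}\zeta)}^2 = \snorm{p(e^{i\theta}\zeta)}^2$.  On the left it is
$g_d(\zeta)$, and on the right it is zero because $p(0)=0$.  Hence $g_d=0$.  By (B),
\[
\sabs{g}^2-\snorm{p}^2 = \sabs{g}^2 (1-\snorm{f}^2) \geq \sabs{g}^2 (1-\snorm{z}^2),
\]
which is \eqref{eq:schwarz}.  The last claim follows from
$\Lambda_f(z) = 1 + 2 \Re g_1(z) + O(\snorm{z}^2)$.
\end{proof}

\begin{lemma} \label{lemma:critical}
If $d>1$, then $\Lambda_f$ tends to $+\infty$ at $\partial \bB_n$, and it has
exactly one critical point, which is its global minimum.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:invariance}, we may assume $f(0)=0$.  Then \eqref{eq:schwarz}
and (C) show that $\Lambda_f \to +\infty$ at the boundary, so $\Lambda_f$ attains
its minimum.

Let $\alpha$ be any critical point.  Choose automorphisms with $\psi(0)=\alpha$ and
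$\tau(f(\alpha))=0$, and put $F = \tau \circ f \circ \psi = \frac{P}{G}$.  Then
$F(0)=0$, and the origin is a critical point of $\Lambda_F$ by
Lemma~\ref{lemma:invariance}.  By Lemma~\ref{lemma:origin}, $G$ has degree at most
$d-1$ and no linear terms.  By (C), Lemma~\ref{lemma:poly} applies to $G$ with
$m=d-1$, so for $z \neq 0$,
\[
\frac{\Lambda_f(\psi(z))}{\Lambda_f(\alpha)} = \Lambda_F(z)
\geq \frac{\sabs{G(z)}^2}{(1-\snorm{z}^2)^{d-1}} > 1 .
\]
Thus $\Lambda_f$ is strictly smaller at $\alpha$ than at every other point.  Only
one point can have this property.
\end{proof}

The lemmas so far are all that Theorem~\ref{thm:normal} requires.  To finish
Theorem~\ref{thm:Lambda}, it remains to bound the Hessians.

\begin{lemma} \label{lemma:hessian}
If $d>1$, then $\Lambda_f$ is strongly plurisubharmonic on $\bB_n$ and strongly
convex near $\partial \bB_n$.
\end{lemma}

\begin{proof}
Again assume $f(0)=0$.  The two sides of \eqref{eq:schwarz} agree at the origin.
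Hence the complex Hessian of $\Lambda_f$ at the origin is at least that of the right
side, which is the form $v \mapsto \sabs{g_1(v)}^2+(d-1)\snorm{v}^2$.  Applying this
to the maps $\tau \circ f \circ \psi$ that fix the origin, and using
Lemma~\ref{lemma:invariance}, we see that the complex Hessian of $\Lambda_f$ is
positive definite at every point.

Put $\rho = 1-\snorm{z}^2$ and $q = (\sabs{g}^2-\snorm{p}^2)/\rho$, so that
$\log \Lambda_f = \log q - (d-1)\log \rho$.  The numerator of $q$ vanishes on the
sphere, where $\nabla \rho \neq 0$, so $q$ is smooth on $\overline{\bB_n}$.  By
\eqref{eq:schwarz} and (C), $q \geq \sabs{g}^2 > 0$ there.  Writing $D^2$ for the
real Hessian, we therefore have $D^2 \log q \geq -cI$ for some constant $c$.  For
any positive smooth $u$, we have $D^2 u \geq u \, D^2 \log u$.  Taking $u=\rho$
gives $-D^2 \log \rho \geq \frac{2}{\rho} I$, and then taking $u = \Lambda_f$ gives
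\[
D^2 \Lambda_f \geq \Lambda_f \, D^2 \log \Lambda_f
\geq \Lambda_f \left( \frac{2(d-1)}{\rho} - c \right) I .
\]
So the least eigenvalue of $D^2 \Lambda_f$ tends to $+\infty$ at the boundary.  The
same holds for the complex Hessian, whose value on $v$ is
$\frac{1}{4}\bigl(D^2\Lambda_f(v,v)+D^2\Lambda_f(iv,iv)\bigr)$.  Together with
positive definiteness on compact subsets, this gives a uniform lower bound on $\bB_n$.
\end{proof}

Theorem~\ref{thm:Lambda} is now proved.  Items (i) and (ii) are contained in
Lemma~\ref{lemma:invariance}, as $\Lambda_f(0)=1$, and items (iii) and (iv) in
Lemmas~\ref{lemma:critical} and~\ref{lemma:hessian}.

\begin{remark}
The same estimate has a geometric meaning.  Suppose $d>1$ and $f(0)=0$, but allow
$g$ to have linear terms.  Then $\sum b_j = -\Re g_1(\zeta)$ in \eqref{eq:amgm}, and
with $t = \tanh s$, inequality \eqref{eq:schwarz} yields
\[
\log \Lambda_f(\zeta \tanh s) > 2s \Re g_1(\zeta) \qquad \text{for } s \neq 0 .
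\]
The right side is the tangent line to the left side at $s=0$.  By
Lemma~\ref{lemma:invariance}, it follows that $\log \Lambda_f$ is strictly convex
along every geodesic of the Bergman metric.
\end{remark}

\section{The normal form} \label{section:normal}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Suppose first that $d=1$, and use a target automorphism to arrange $F(0)=0$.  By
Lemma~\ref{lemma:origin}, $G=1$.  So $F$ is linear and takes the sphere to the
sphere, that is, $F$ is a linear isometry.  Any two linear isometries
$\C^n \to \C^N$ differ by a unitary of $\C^N$, and the theorem follows.

Now let $d>1$, and let $\alpha$ be the critical point of $\Lambda_f$.  Choose
automorphisms with $\psi(0)=\alpha$ and $\tau(f(\alpha))=0$, and put
$F = \tau \circ f \circ \psi = \frac{P}{G}$.  Then $P(0)=0$, and by
Lemmas~\ref{lemma:invariance} and~\ref{lemma:origin}, $G$ has degree at most $d-1$
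and no linear terms.  Write $G_2(z) = z^t S z$ with $S$ complex symmetric.  The
Autonne--Takagi factorization \cite[Corollary 4.4.4]{HornJohnson} provides a unitary
$W$ such that $W^t S W = \diag(\sigma_1,\ldots,\sigma_n)$ with
$0 \leq \sigma_1 \leq \cdots \leq \sigma_n$.  Replace $F$ by $F \circ W$.
Lemma~\ref{lemma:poly} with $m=d-1$ and $\zeta = (0,\ldots,0,1)$ gives
$\sigma_n < \frac{d-1}{2}$, so $G$ has the form \eqref{eq:normal}.

For uniqueness, suppose that $F$ and $\Phi = \tau \circ F \circ \psi$ are both in
normal form.  By Lemma~\ref{lemma:origin}, the origin is a critical point of both
$\Lambda_F$ and $\Lambda_\Phi$.  By Lemma~\ref{lemma:invariance}, $\psi(0)$ is then
also a critical point of $\Lambda_F$, so $\psi(0)=0$ by Lemma~\ref{lemma:critical}.
Hence $\tau(0) = \Phi(0) = 0$ as well, and by (A), $\psi = V$ and $\tau = U$ are
unitary.  The denominator of $\Phi$ is therefore $G \circ V$.  If
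$\sigma'_1,\ldots,\sigma'_n$ are the numbers belonging to $\Phi$, then
\[
\diag(\sigma'_1,\ldots,\sigma'_n) = V^t \diag(\sigma_1,\ldots,\sigma_n) V .
\]
Multiplication by unitaries preserves singular values, so $\sigma'_k = \sigma_k$ for
all $k$, and $G_2 \circ V = G_2$.
\end{proof}

\end{document}
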